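\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathscr D}
\newcommand{\K}{\mathscr K}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{The Lind-Lehmer problem for non-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite group with an integer group determinant of absolute value $m\geq 2$ has a solvable normal subgroup of index at most $m^C$, with $C$ an absolute constant. The odd order Sylow subgroups of this subgroup are cyclic, except at Wieferich primes to the base $m$. We also find the exact minimal non-trivial determinant for all the non-solvable groups $S_n$, $A_n$ and $\PSL_2(q)$. For $S_n$ it is $n!-1$ unless one of $n$, $n-1$, $n-2$ is prime.
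\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The {\it group determinant} of an element $X=\sum_{g} x_g g$ of $\Z[G]$ is the integer
$$ \D_G(X)=\det\left(x_{gh^{-1}}\right)_{g,h\in G}, $$
and the {\it Lind-Lehmer problem} for $G$ asks for
$$ \lambda(G)=\min\{|\D_G(X)|\; : \; X\in \Z[G],\; |\D_G(X)|\geq 2\}. $$
For abelian groups this is Lind's analogue \cite{Lind} of Lehmer's problem on the Mahler measure. Boerkoel and Pinner \cite{BP} posed it for all finite groups. The sum of the non-identity elements gives the trivial bound
\begin{equation}\label{trivial} \lambda(G)\leq |G|-1\qquad (|G|\geq 3). \end{equation}

The value of $\lambda(G)$ has been found for many cyclic groups \cite{Kaiblinger,PP}, dihedral groups \cite{BP} and dicyclic groups \cite{dicyclic}, for $\Z_p^r$ \cite{DP}, for the Heisenberg groups \cite{Heis}, and for groups of small order \cite{PS,S4}. Here $\Z_n$ is the cyclic group of order $n$. Mossinghoff and Pinner \cite{MP} give a recent overview. All of these groups are solvable, and the proofs work with explicit formulae for the factors of the determinant. As far as we know, $\lambda(G)$ has not been determined for any non-solvable group.

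We prove a lower bound that holds for every finite group:
\begin{equation}\label{gap} \lambda(G)\geq [G:\Rad(G)]^{1/C}, \end{equation}
where $\Rad(G)$ is the largest solvable normal subgroup and $C$ is an absolute constant. Thus \eqref{trivial} is correct up to a power whenever $\Rad(G)=1$. The bound is part of a structure theorem for the groups with a small determinant, Theorem \ref{main}. That theorem also shows that, if the primes dividing $|G|$ are fixed, then $\lambda(G)$ is bounded exactly when $G$ has a cyclic subgroup of bounded index. We then solve the problem completely for the symmetric groups, the alternating groups and the groups $\PSL_2(q)$, in Theorems \ref{Sn}, \ref{An} and \ref{PSL}. Theorem \ref{main} and its consequences use the classification of finite simple groups. The exact values do not.

Instead of factoring $\D_G(X)$ we study the finite module $\Z[G]/X\Z[G]$, which has order $|\D_G(X)|$. We show that a large subgroup must act trivially on it. Over that subgroup the question becomes whether a Swan module is stably free. These modules come from topology \cite{Swan2}, and were studied by Ullom \cite{Ullom} and Taylor \cite{Taylor}, whose theorem on $p$-groups is essential here. Work on Swan modules \cite{HN} also lies behind a recent counterexample on group determinants of Paudel, Pinner and Spencer \cite{PPS}.

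\section{Matrices and Swan Modules}\label{swan}

In order to pass to subgroups we allow $X$ to be a $k\times k$ matrix over $\Z[G]$. All our lower bounds hold in this generality, which is the setting of L\"uck \cite{Luck}. If $\rho$ is a representation with character $\chi$ we put $\Delta_X(\chi)=\det\rho(X)$. This is an algebraic integer. We have $\Delta_X(\chi+\psi)=\Delta_X(\chi)\Delta_X(\psi)$, and $\Delta_X$ commutes with Galois conjugation, so $\Delta_X(\chi)$ lies in the field of values of $\chi$. Left multiplication by $X$ on $\Z[G]^k$ has determinant
$$ \D_G(X)=\prod_{\chi\text{ irreducible}}\Delta_X(\chi)^{\chi(1)}. $$
We always assume that $\D_G(X)\neq 0$. The right $\Z[G]$-module $M_X=\Z[G]^k/X\Z[G]^k$ then has order $|\D_G(X)|$. Collecting conjugate characters we see that, for irreducible $\chi$ and a prime $p$,
\begin{equation}\label{degree} p \text{ divides the norm of }\Delta_X(\chi)\;\;\Rightarrow\;\; p^{\chi(1)}\mid \D_G(X). \end{equation}
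For a subgroup $H$ the right $\Z[H]$-module $\Z[G]^k$ is free, and the matrix $X|_H$ of $X$ in a basis satisfies
\begin{equation}\label{res} \Delta_{X|_H}(\theta)=\Delta_X(\Ind_H^G\theta),\qquad \D_H(X|_H)=\D_G(X). \end{equation}
Similarly, the image of $X$ over a quotient of $G$ has the same value at a character as $X$ has at its inflation.

We call $X$ a {\it Swan matrix} if $\Delta_X(\chi)$ is a unit for every irreducible $\chi\neq 1$. This property is inherited by subgroups and quotients, and $|\Delta_X(1)|$ is unchanged.

For $a$ coprime to $|G|$ the {\it Swan module}
$$ I_G(a)=\Big\{\sum x_gg\in \Z[G]\; :\; \sum x_g\equiv 0 \bmod a\Big\} $$
is projective. Its class $s_G(a)$ in the reduced projective class group of $\Z[G]$ defines a homomorphism on $(\Z/|G|\Z)^*$, which kills $-1$ and commutes with restriction to subgroups \cite{Swan2,Ullom}. We write
$$ \K(G)=\{a\in\Z\; : \; (a,|G|)=1,\; s_G(a)=0\},\qquad \kappa(G)=\min\{a\in\K(G)\; :\; a\geq 2\}. $$
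A group is {\it $\ell$-hyperelementary} if it is the semidirect product of a normal cyclic group of order prime to $\ell$ by an $\ell$-group. We call a group of prime power order {\it exceptional} if it is cyclic, dihedral (including $\Z_2^2$), semidihedral or generalised quaternion. We use three known theorems, for which \cite{CR} is a general reference.

\vspace{1ex}
\noindent
{\bf Induction} (Swan \cite{Swan1}). If $a$ is in $\K(H)$ for every hyperelementary subgroup $H$ of $G$, then $a$ is in $\K(G)$. If the order of $a$ mod $|G|$ is a power of $2$, the $2$-hyperelementary subgroups suffice.

\vspace{1ex}
\noindent
{\bf Taylor's theorem} \cite{Taylor}. Let $P$ be a $p$-group that is not exceptional. The image of $s_P$ has order $|P|/p$ for odd $p$ and $|P|/4$ for $p=2$. Equivalently, $a$ is in $\K(P)$ if and only if
\begin{equation}\label{taylor} a^{p-1}\equiv 1 \bmod |P|\;\;\; (p\text{ odd}),\qquad a\equiv\pm1 \bmod |P|\;\;\; (p=2). \end{equation}
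For odd $p$ this implies that $a$ has the same order mod $|P|$ as mod $p$.

\vspace{1ex}
\noindent
{\bf Cancellation} (Jacobinski, see \cite[\S 51]{CR}). If $G$ has no irreducible character of degree $2$, then stably free $\Z[G]$-modules are free.

\vspace{1ex}
Since $I_G(a)$ has index $|a|$ in $\Z[G]$, a generator of it has determinant $\pm a$. Cancellation therefore gives
\begin{equation}\label{upper} \lambda(G)\leq\kappa(G) \end{equation}
for the non-abelian simple groups and for $S_n$ with $n\geq 5$. The link in the other direction is the following form of a standard fact.

\begin{lemma}\label{dictionary}
$X$ is a Swan matrix if and only if $G$ acts trivially on $M_X$. A non-zero integer $a$ is in $\K(G)$ if and only if $\Delta_X(1)=\pm a$ for some Swan matrix $X$. In particular $\K(G)\subseteq \K(H)$ for every quotient $H$ of a subgroup of $G$.
\end{lemma}

\section{Minimal Determinants for an Arbitrary Finite Group}\label{general}

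\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G$ be a finite group and suppose that $m=|\D_G(X)|\geq 2$. Then $G$ has a solvable normal subgroup $R$ with
$$ [G:R]\leq m^C,\qquad (m,|R|)=1,\qquad m\in \K(R). $$
Every Sylow $p$-subgroup $P$ of $R$ that is not exceptional satisfies $m^{p-1}\equiv 1 \bmod |P|$ if $p$ is odd, and $m\equiv\pm 1\bmod |P|$ if $p=2$. In particular \eqref{gap} holds.
\end{theorem}

So for odd $p$ the Sylow $p$-subgroups of $R$ are cyclic unless $m^{p-1}\equiv 1\bmod p^2$. This exception is necessary: DeSilva and Pinner \cite{DP} showed that every $m$ with $m^{p-1}\equiv 1 \bmod p^r$ is a determinant for $\Z_p^r$. When the primes are fixed we can say exactly which groups have small determinants.

\begin{theorem}\label{fixed}
Let $\Pi$ be a finite set of primes and $q$ a prime not in $\Pi$. There is a $c=c(\Pi)>0$ such that, if all the prime factors of $|G|$ are in $\Pi$ and $i(G)$ is the least index of a cyclic subgroup of $G$, then
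$$ i(G)^c\leq \lambda(G)\leq q^{i(G)}. $$
\end{theorem}

We have not tried to optimise $C$. For simple groups we obtain an explicit exponent, and we shall see in Section \ref{secPSL} that it is probably best possible.

\begin{theorem}\label{simple}
All but finitely many non-abelian finite simple groups $G$ satisfy
$$ \lambda(G)=\kappa(G)>(|G|/8)^{1/6}. $$
\end{theorem}

These results rest on two lemmas. The first gives congruences for the elements of $\K(G)$.

\begin{lemma}\label{cong}
Let $X$ be a Swan matrix over $\Z[G]$ with $\Delta_X(1)=\pm a$.

{\rm (a)} Let $H$ be an abelian subgroup. If each $\Delta_X(\Ind_H^G\theta)$, for $\theta$ a linear character of $H$, lies in $\Q$ or in an imaginary quadratic field, then $a\equiv\pm1\bmod |H|$.

{\rm (b)} If an element of odd prime order $p$ is conjugate to exactly $r$ of its powers, then $a^{(p-1)/r}\equiv\pm1\bmod p$.
\end{lemma}

The second concerns divisibility. For a $p$-group $P$ put $\sigma(P)=\sum\chi(1)$, where the sum has one irreducible character from each Galois conjugacy class. For example $\sigma(\Z_p^r)=1+(p^r-1)/(p-1)$, and for this group part (a) below is in \cite{DP}.

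\begin{lemma}\label{div}
{\rm (a)} If $P$ is a $p$-subgroup of $G$ and $p\mid\D_G(X)$, then $p^{\sigma(P)}\mid\D_G(X)$.

{\rm (b)} If $Q\leq P$ then $\sigma(Q)\leq\sigma(P)$. If $Q$ is normal in $P$ then
$$ \sigma(P)-1\geq(\sigma(Q)-1)+(\sigma(P/Q)-1). $$
\end{lemma}

\section{The Symmetric and Alternating Groups}\label{secSn}

\begin{theorem}\label{Sn}
We have $\lambda(S_5)=11$, $\lambda(S_6)=161$, and for $n\geq 7$
$$ \lambda(S_n)=\begin{cases} n!/(n-2)+1, & \text{ if $n-2$ is prime,}\\
2\cdot n!/p+1, & \text{ if $n-2$ is not prime and $p\in\{n-1,n\}$ is prime,}\\
n!-1, & \text{ otherwise.}\end{cases} $$
\end{theorem}

Thus the trivial bound is sharp for a set of $n$ of density one. The groups with $n\leq 4$ are covered by \cite{PS,S4}.

For $n\geq 7$ let $E(S_n)$ be the set of primes among $n-2$, $n-1$, $n$. Let $E(A_n)$ be the same set, with $n-3$ added if it is a prime that is $3$ mod $4$. For $G=S_n$ or $A_n$, and $p$ in $E(G)$, put
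$$ L(G)=|G|\Big/\prod_{\ell\in E(G)}\ell,\qquad e_p=\begin{cases}4, & \text{ if $G=A_n$ and $p\geq n-1$,}\\ 2, & \text{ otherwise,}\end{cases} $$
and consider the congruences
\begin{equation}\label{classes} a\equiv\pm1\bmod L(G),\qquad a^{e_p}\equiv 1\bmod p\;\;\text{ for all $p$ in $E(G)$.} \end{equation}
Since $|E(G)|\leq 2$, they define at most $16$ classes mod $|G|$.

\begin{theorem}\label{An}
We have $\lambda(A_5)=7$ and $\lambda(A_6)=17$. For $n\geq 7$, $\lambda(A_n)$ is the least $a\geq 2$ satisfying \eqref{classes} for $G=A_n$. It equals $n!/2-1$ exactly when $E(A_n)$ is empty.
\end{theorem}

The first few values are as follows.
$$ \begin{array}{c|cccccc} n & 5&6&7&8&9&10\\ \hline
\lambda(S_n) & 11&161&1009&11521&51841&3628799\\
\lambda(A_n) & 7&17&71&8639&51841&777601 \end{array} $$

Both theorems come from a description of the free Swan modules.

\begin{theorem}\label{kernel}
If $G=S_n$ with $n\geq 7$, or $G=A_n$ with $n\geq 8$, then $\K(G)$ is the set of solutions of \eqref{classes}. For $G=A_7$ it contains this set.
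\end{theorem}

The odd part of the class group of $\Z[S_n]$ was studied in \cite{Ullom,Taylor2}. Our problem turns on the $2$-torsion: it is not hard to see that $a\equiv\pm1$ modulo each prime power in $n!$, and we must decide which of these signs can be changed independently. The next lemma supplies the sign changes. Part (a) is from \cite{BP}. Part (b) is essentially contained in \cite{GRU,Ullom}, and we include a direct proof. Part (c) was suggested by the decomposition of the augmentation ideal of a Frobenius group \cite{GR}.

\begin{lemma}\label{achieve}
Let $p$ be an odd prime.

{\rm (a)} If $G$ is cyclic or dihedral then $\K(G)$ contains every integer coprime to $|G|$.

{\rm (b)} Let $G=\Z_p\rtimes\Z_r\leq\AGL_1(p)$ and $(a,pr)=1$. Then $a$ is in $\K(G)$ if $a\equiv\pm1\bmod p$, or if $r\mid (p-1)/2$ and $a^2\equiv-1\bmod p$.

{\rm (c)} $2p-1$ is in $\K(\AGL_1(p)\times\Z_2)$.
\end{lemma}

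\section{The Groups $\PSL_2(q)$}\label{secPSL}

\begin{theorem}\label{PSL}
Let $q=p^f\geq 4$. Then $\lambda(\PSL_2(q))$ is the least $a\geq 2$, coprime to $q(q^2-1)$, for which
$$ a\equiv\pm1\bmod q,\qquad\text{ or }\qquad f\text{ is odd and } a^2\equiv-1\bmod q. $$
\end{theorem}

This is always at most $2q+1$, so no exponent above $1/3$ is possible in \eqref{gap}. If $a\geq 5$ is coprime to $6$ and $p=(a^2+1)/2$ is prime, then $\lambda(\PSL_2(p))=a=\sqrt{2p-1}$. For example $\lambda(\PSL_2(13))=5$ and $\lambda(\PSL_2(61))=11$. Bunyakovsky's conjecture predicts infinitely many such primes, and this would make the exponent $1/6$ in Theorem \ref{simple} sharp.

\section{Proofs}

Throughout, $\zeta$ is a primitive $p$th root of unity, $\pi=1-\zeta$, and $|G|_\ell$ is the order of a Sylow $\ell$-subgroup of $G$. Composition factors are counted with multiplicity.

\begin{proof}[Proof of Lemma \ref{dictionary}]
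The largest quotient of $M_X$ on which $G$ acts trivially has order $|\Delta_X(1)|$. So $G$ acts trivially exactly when $|\D_G(X)|=|\Delta_X(1)|$, that is, when $X$ is a Swan matrix.

Suppose this holds, and put $a=|M_X|$. If $p$ divides $|G|$, let $H$ be a subgroup of order $p$ and $\theta\neq1$ a linear character of $H$. Then $\pm a=\Delta_{X|_H}(1)$ is congruent mod $\pi$ to the unit $\Delta_{X|_H}(\theta)$. Hence $(a,|G|)=1$. The composition factors of $M_X$ are the modules $\Z[G]/I_G(p_i)$, where $a=\prod p_i$. The class of a module of finite projective dimension is additive in exact sequences, and the class of $M_X$ is zero. So $s_G(a)=\sum s_G(p_i)=0$.

Conversely, if $s_G(a)=0$ then $I_G(a)\oplus\Z[G]^{k-1}$ is free for some $k$. Its inclusion in $\Z[G]^k$ is given by a matrix $X$ with $M_X=\Z/a\Z$, on which $G$ acts trivially.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cong}]
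(a) Let $h=|H|>1$, and let $F=\sum F_gg$ be the determinant of $X|_H$ over the commutative ring $\Z[H]$. For $\theta\neq1$ the number $\theta(F)=\Delta_X(\Ind_H^G\theta)$ is a unit of $\Q$ or of an imaginary quadratic field, so $|\theta(F)|=1$. Adding a multiple of $\sum_{g\in H}g$ to $F$ does not change these values. We may therefore assume that $b=\sum F_g$ has $0<b<h$ and $b\equiv\pm a\bmod h$. By Parseval's identity
$$ \frac{b^2+h-1}{h}=\sum F_g^2\geq\sum F_g=b. $$
Thus $(b-1)(b-h+1)\geq0$, and $b=1$ or $h-1$.

(b) Let $H$ be generated by the element and let $\theta\neq1$. Then $\Delta_X(\Ind_H^G\theta)$ is a unit in the subfield of $\Q(\zeta)$ of degree $(p-1)/r$. All its conjugates are congruent mod $\pi$ to $\Delta_{X|_H}(1)=\pm a$, and their product is $\pm1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{div}]
(a) By \eqref{res} we may take $G=P$. Modulo a prime $\mathfrak p$ above $p$, every representation of $P$ has trivial composition factors, so $\Delta_X(\chi)\equiv\Delta_X(1)^{\chi(1)}$. Hence if $p\mid\D_G(X)$ then every $\Delta_X(\chi)$ is in $\mathfrak p$. The product of the $\Delta_X(\chi)$ over a Galois class is then a rational integer divisible by $p$, and it occurs in $\D_G(X)$ to the power $\chi(1)$.

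(b) Let $t$ be the part of the sum $\sigma(P)$ coming from the $\chi$ whose kernel does not contain $Q$. Every Galois class of non-trivial irreducible characters of $Q$ contains a constituent of one of these $\chi|_Q$. So $\sigma(Q)-1\leq t\leq\sigma(P)-1$. If $Q$ is normal then $t=\sigma(P)-\sigma(P/Q)$.
\end{proof}

For Theorem \ref{main} we need two known facts from group theory. We include their short proofs.

\begin{lemma}\label{groups}
Let $H$ be a finite group.

{\rm (a)} Choose a prime $\ell(S)$ dividing $|S|$ for each isomorphism type of simple group $S$. Then $H$ has a solvable subgroup whose order is divisible by $\prod|S|_{\ell(S)}$, the product being over the composition factors of $H$.

{\rm (b)} If a Sylow $\ell$-subgroup $P$ of $H$ is exceptional, then at most one non-abelian composition factor of $H$ has order divisible by $\ell$.
\end{lemma}

\begin{proof}
(a) Let $J$ be a minimal normal subgroup, and by induction let $T/J$ be such a subgroup for $H/J$. If $J$ is abelian take $T$. Otherwise $J=S^k$, and we let $Q$ be a Sylow $\ell(S)$-subgroup of $J$. By the Frattini argument $N_T(Q)$ maps onto $T/J$. Let $T_0$ be a minimal subgroup of $N_T(Q)$ that does so. Then $T_0\cap J$ lies in the Frattini subgroup of $T_0$, so $T_0$ is solvable. The group $T_0Q$ is solvable, and its order is divisible by $|T/J||Q|$.

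(b) The Sylow subgroups of the composition factors are the successive quotients of a subnormal series of $P$. If $\ell=2$ then $P$ has a cyclic subgroup of index at most $2$, so at most one of these quotients is non-cyclic. The claim follows, since a non-abelian simple group has non-cyclic Sylow $2$-subgroups.

If $\ell$ is odd then $P$ is cyclic. Were the claim false, there would be subgroups $J\lhd T$ with $S=T/J$ non-abelian simple, and with $\ell$ dividing both $|J|$ and $|S|$. Let $Q$ be a Sylow $\ell$-subgroup of $J$. Then $N_T(Q)$ maps onto $S$, and so does $C_T(Q)$, because $\Aut(Q)$ is abelian. Now $C_T(Q)$ has a cyclic Sylow $\ell$-subgroup and a central element of order $\ell$, so the normaliser of this Sylow subgroup centralises it. By Burnside's theorem $C_T(Q)$ has a normal $\ell$-complement. Then so does $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
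All implied constants are absolute. Call a simple group {\it large} if it is $A_n$ with $n\geq25$. Let $\ell(S)=|S|$ if $S$ has prime order, let $\ell(S)$ be a defining characteristic if $S$ is of Lie type, and let $\ell(S)=2$ otherwise. Put
$$ u(S)=\begin{cases}|S|, & \text{ if $S$ is large,}\\ |S|_{\ell(S)}, & \text{ otherwise.}\end{cases} $$
The order formulae give $|S|<u(S)^3$ for the groups of Lie type. By the classification, $|S|\leq u(S)^{O(1)}$ for every simple group.

Let $N$ be the kernel of the action of $G$ on $M=M_X$, and let $R=\Rad(N)$, a normal subgroup of $G$. By Lemma \ref{dictionary}, $m\in\K(N)\subseteq\K(R)$. With Taylor's theorem this proves everything except the bound on the index. Write $\nu(H)$ for the product of the orders of the non-abelian composition factors of $H$. The bound follows from three steps.

\vspace{1ex}
\noindent
{\bf Step 1: $[G:N]\leq m^{O(1)}$.}

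Suppose that $p^d\,\|\,m$ with $d\geq1$, and let $M_p$ be the $p$-part of $M$. It is enough to show that the image of $G$ in $\Aut(M_p)$ has order $p^{O(d)}$.

Let $P$ be a Sylow $p$-subgroup of $G$. Lemma \ref{div}(a) gives $\sigma(P)\leq d$. Apply Lemma \ref{div}(b) along a composition series of $P$, and also along the intersection of $P$ with a composition series of $G$. We get
\begin{equation}\label{sigma} |P|<p^d,\qquad \sum_S\left(\sigma(P_S)-1\right)<d, \end{equation}
where $S$ runs over the composition factors of $G$ and $P_S$ is a Sylow $p$-subgroup of $S$.

Let $H\leq\GL_d(\F_p)$ be the image of $G$ acting on the direct sum of the composition factors of $M_p$. The automorphisms of $M_p$ that act trivially on all the factors of a composition series form a $p$-group. So by \eqref{sigma} we need only show that $|H|\leq p^{O(d)}$. We divide the composition factors of $H$ into three kinds.

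First take those that are not large. By Lemma \ref{groups}(a) the product of their $u(S)$ divides the order of a solvable subgroup $T$ of $H$. A Hall $p'$-subgroup of $T$ is solvable and completely reducible, so it has order at most $p^{9d/4}$ by the theorem of P\'alfy and Wolf \cite{Palfy,Wolf}. Also $|T|_p<p^d$. These factors therefore contribute $p^{O(d)}$ to $|H|$.

Next take the large factors $S=A_n$ with $n\geq p^2$. Such a group contains $\Z_p^r$ with $r=\lfloor n/p\rfloor-1\geq\sqrt n-2$. Hence
$$ \sigma(P_S)-1\geq 2^r-1\gg n\log n\geq\log|S|. $$
By \eqref{sigma} these factors contribute $e^{O(d)}$.

Finally let $A_{n_1},\ldots,A_{n_t}$ be the large factors with $n_j<p^2$. If there are any then $p>5$. A Sylow $3$-subgroup $Q$ of $H$ is then monomial over $\overline{\F}_p$, so it has an abelian subgroup $B$ of index at most $|S_d|_3\leq 3^d$. Intersecting $Q$ and $B$ with a composition series of $H$ gives
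$$ [Q:B]=\prod_S |S|_3/|B_S|, $$
where $B_S$ is an abelian $3$-subgroup of the composition factor $S$. The order of an abelian permutation group is at most the product of its orbit lengths. So an abelian $3$-subgroup of $A_n$ has order at most $3^{\lfloor n/3\rfloor}$, whereas $|A_n|_3\geq3^{\lfloor n/3\rfloor+\lfloor n/9\rfloor}$. It follows that $\sum\lfloor n_j/9\rfloor\leq d$, and so $\sum n_j\leq18d$. These factors contribute at most $\prod n_j^{n_j}\leq p^{36d}$.

\vspace{1ex}
\noindent
{\bf Step 2: $\nu(N)\leq m^{O(1)}$.}

Let $U$ be the product of the $u(S)$ over the non-abelian composition factors of $N$. It is enough to show that $U\ll m^4$. Let $\ell$ be a prime dividing $U$, and let $U_\ell$ be the $\ell$-part of $U$. We claim that
$$ m^4\equiv1\bmod\ell. $$
For $\ell\leq3$ this holds because $\ell\nmid m$. For $\ell\geq5$ some factor is $A_n$ with $n\geq\ell$, or is of Lie type in characteristic $\ell$. So $A_\ell$ or $\PSL_2(\ell)$ is a quotient of a subgroup of $N$. In both groups an element of order $\ell$ is conjugate to $(\ell-1)/2$ of its powers, and the claim follows from Lemmas \ref{dictionary} and \ref{cong}(b).

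If the Sylow $\ell$-subgroups of $N$ are not exceptional, then \eqref{taylor} gives $m^4\equiv1\bmod|N|_\ell$, and so $U_\ell\mid m^4-1$. If they are exceptional, then by Lemma \ref{groups}(b) only one factor $S$ contributes to $U_\ell$. For $\ell\geq5$ this factor is alternating or of Lie type in characteristic $\ell$, and its Sylow $\ell$-subgroups are cyclic. They then have order $\ell$, and again $U_\ell\mid m^4-1$. For $\ell\leq3$ the factor does not contain $\Z_\ell^3$. This is true of only finitely many alternating groups and groups of Lie type in characteristic $\ell$, so $U_\ell\ll1$. Hence $U\ll m^4$.

\vspace{1ex}
\noindent
{\bf Step 3: $[N:R]\leq\nu(N)^3$.}

The socle of $N/R$ is a product $T_1\times\cdots\times T_k$ of non-abelian simple groups, of order $t$ say, and its centraliser is trivial. Let $B\leq S_k$ be the group induced by $N/R$ on the set of factors. Simple groups have two generators, so the kernel of this action has order at most $\prod|\Aut(T_j)|\leq t^2$. A solvable subgroup of $S_k$ has order at most $3^k$ by Dixon \cite{Dixon}, so Lemma \ref{groups}(a) gives $|B|\leq3^k\nu(B)\leq t\,\nu(B)$. Thus $[N:R]\leq t^3\nu(B)\leq\nu(N)^3$.
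\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
If $\langle g\rangle$ has index $i(G)$, then $1+g+\cdots+g^{q-1}$ has determinant $\pm q$ over $\langle g\rangle$ and $\pm q^{i(G)}$ over $G$.

For the lower bound take $m=\lambda(G)$ in Theorem \ref{main}. Let $H$ be a Hall subgroup of $R$ for the primes at which the Sylow subgroups of $R$ are exceptional. Then $[R:H]\leq\prod_{p\in\Pi}m^p$. The Fitting subgroup $F$ of $H$ has a cyclic subgroup of index at most $2$. By Gasch\"utz's theorem \cite[III.4]{Huppert}, $H/F$ acts faithfully on the Frattini quotient of $F$, so it embeds in $\GL_2(\F_2)\times\prod_{p\in\Pi}\F_p^*$. Hence $i(G)\leq12\,m^C\prod_{p\in\Pi}p\,m^p$. As $m\geq2$ the result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{achieve}]
We may assume that $a>0$, and by Lemma \ref{dictionary} we need only produce Swan matrices.

(a) For $G=\langle g\rangle$ take $1+g+\cdots+g^{a-1}$. For a dihedral group with rotation $g$ and reflection $y$, write $a=2t+1$. By \cite[Lemma 4.1]{BP} the element $\sum_{i=0}^tg^i+y\sum_{i=0}^{t-1}g^i$ has determinant $\pm a$, and its coefficients sum to $a$.

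(b) Write $G=\langle g\rangle\rtimes B$ with $B=\langle h\rangle\leq\F_p^*$. Let $g$ act on $\Z[\zeta]$ as multiplication by $\zeta$, and let $b\in B$ act by $\zeta\mapsto\zeta^b$. Let $\mathcal O$ be the ring fixed by $B$, and $\mathfrak p$ its prime above $p$. Then $\mathcal O/\mathfrak p=\F_p$, $\mathfrak p\Z[\zeta]=(\pi^r)$, and $1,\pi,\ldots,\pi^{r-1}$ is an $\mathcal O$-basis of $\Z[\zeta]$.

There is a unit $\eta$ of $\mathcal O$ with $\eta\equiv a\bmod\mathfrak p$. In the first case take $\eta=\pm1$. In the second case $p\equiv1\bmod4$, and $\mathcal O$ contains the fundamental unit of $\Q(\sqrt p)$. This unit has norm $-1$, so its square is $-1$ mod $\mathfrak p$, and we take it or its negative.

Put $w=1+h+\cdots+h^{a-1}=\sum w_bb$ in $\Z[B]$, and $d_i=\sum w_bb^i$ in $\F_p$ for $0\leq i<r$. Then $d_0=a$, and $d_i=(h^{ia}-1)/(h^i-1)$ for $i>0$. Since $(a,r)=1$ we have $\prod d_i=a$. The map $\SL_r(\Z)\to\SL_r(\F_p)$ is onto, so there is a matrix in $\GL_r(\mathcal O)$, of determinant $\eta$, that reduces to $\diag(d_i)$ mod $\mathfrak p$. It defines an $\mathcal O$-linear map $\phi$ of $\Z[\zeta]$ with $\phi(\pi^i)\equiv d_i\pi^i\bmod\pi^r$.

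Let $v_b=(1-\zeta^b)/(1-\zeta)$. The differences of the $v_b$ are units, so the Vandermonde system
$$ \sum_{b\in B}c_bv_b^i=\phi(\pi^i)/\pi^i,\qquad 0\leq i<r, $$
has a solution with the $c_b$ in $\Z[\zeta]$. These equations say that $\phi=\sum c_bb$. Since $v_b\equiv b\bmod\pi$, they also give $c_b\equiv w_b\bmod\pi$. We can therefore choose $f_b$ in $\Z[x]$ with $f_b(\zeta)=c_b$ and $f_b(1)=w_b$. Put $X=\sum f_b(g)b$.

At the characters of $B$ the element $X$ agrees with $w$, which gives $a$ at the trivial character and units at the others. The remaining irreducible characters of $G$ are the Galois conjugates of the character of the $\mathcal O$-module $\Z[\zeta]$, on which $X$ has determinant $\eta$.

(c) Let $\tau$ generate $\Z_2$. In $A=\AGL_1(p)$ let $B$ be a point stabiliser and $g$ a non-trivial translation. Write $\Sigma_H$ for the sum of the elements of $H$, and put $y=\Sigma_Bg$. Since $A$ is sharply $2$-transitive, $\Sigma_Bg\Sigma_B=\Sigma_A-\Sigma_B$, and so $y^2+y=\Sigma_A$. Hence $X=1+(1+\tau)y$ satisfies $X^2=1+2\Sigma_{A\times\Z_2}$. Thus $\Delta_X(\chi)=\pm1$ for irreducible $\chi\neq1$, while $\Delta_X(1)=2p-1$.
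\end{proof}

\begin{proof}[Proof of Theorem \ref{PSL}]
Let $G=\PSL_2(q)$. We first show that $\K(G)$ consists of the $a$ coprime to $|G|$ that satisfy the stated congruences. The second alternative can only occur when $p\equiv1\bmod4$.

Let $a$ be in $\K(G)$. If $p=2$ then $a\equiv\pm1\bmod q$, trivially for $q=4$ and by \eqref{taylor} for $q\geq 8$. If $p$ is odd, an element of order $p$ is conjugate to $p-1$ of its powers when $f$ is even, and to $(p-1)/2$ when $f$ is odd. By Lemma \ref{cong}(b) the order of $a$ mod $p$ divides $2$ or $4$ respectively. For $f\geq 2$ the order mod $q$ is the same, by \eqref{taylor}.

For the converse we use Swan's induction theorem. A non-trivial hyperelementary subgroup $H$ normalises a subgroup of prime order. By Dickson's description of the subgroups of $G$ \cite[II.8]{Huppert}, $H$ lies in a dihedral group or in a Borel subgroup. In a Borel subgroup the centraliser of an element of order $p$ is a $p$-group. So $H$ is cyclic, or dihedral, or a non-cyclic $p$-group, or $p$ is odd and $H=\Z_p\rtimes\Z_r\leq\AGL_1(p)$, with $r\mid(p-1)/2$ when $f$ is odd. In each case $a$ is in $\K(H)$, by Lemma \ref{achieve} or \eqref{taylor}.

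One of $2q\pm1$ is coprime to $|G|$, so $\kappa(G)\leq2q+1$. By \eqref{upper} and Lemma \ref{dictionary} it remains to show that $|\D_G(X)|\geq\kappa(G)$ when $X$ is not a Swan matrix. The least degree $d$ of a non-trivial irreducible character is $7$ for $q=8$, is $5$ for $q=9$, and is always at least $(q-1)/2$. For $q\geq8$, \eqref{degree} then gives $|\D_G(X)|\geq2^d>2q+1$. For $q=4,5,7$ we have $d=3$ and $\kappa(G)=7,7,13$. Here an odd $|\D_G(X)|$ is at least $27$, and an even one is at least $2^{\sigma(\Z_2^2)}=16$ by Lemma \ref{div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
The characters of $S_n$ are rational. Those of $A_n$ are rational except on permutations whose cycle lengths, counting fixed points, are odd and distinct. If $t$ is the product of these lengths, the values there lie in $\Q\big(\sqrt{(-1)^{(t-1)/2}t}\,\big)$, see \cite[\S2.5]{JK}. Recall also that $\Ind_H^G\theta$ vanishes outside the conjugates of $H$.

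Let $a$ be in $\K(G)$, with its sign chosen so that $a\equiv1\bmod4$. Let $p\leq n$ be an odd prime, and let $\Z_p$ be generated by a $p$-cycle. We apply Lemma \ref{cong}.

If $p\leq n-4$, take $H=\Z_p\times\Z_2^2$, where the second factor consists of the identity and the double transpositions on four further points. The induced characters are rational, so $a\equiv\pm1\bmod4p$, and hence $a\equiv1\bmod p$. This applies to $p=3$.

If $p=n-3$ is not in $E(G)$, take $H=\Z_p\times\Z_3$. The induced characters are rational or have values in $\Q(\sqrt{-3p})$. So $a\equiv\pm1\bmod3p$, and again $a\equiv1\bmod p$.

If $p$ is in $E(G)$, the $p$-cycle is conjugate to $2(p-1)/e_p$ of its powers, and part (b) gives $a^{e_p}\equiv1\bmod p$.

For odd $p$ a Sylow $p$-subgroup of $G$ has order $p$ or is non-cyclic. Unless $G=A_7$, the Sylow $2$-subgroups contain $\Z_2^3$ and so are not exceptional. Now \eqref{taylor} gives $a\equiv1\bmod L(G)$.

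For the converse we allow $G=A_7$. Each $p$ in $E(G)$ exceeds $n/2$, so $p\,\|\,|G|$. The solutions of \eqref{classes} are generated mod $|G|$ by $-1$ and by the $a$ with
$$ a\equiv1\bmod|G|/p,\qquad a^{e_p}\equiv1\bmod p $$
for some $p$ in $E(G)$. Such an $a$ has order dividing $4$. So it is enough to show that it is in $\K(H)$ for each subgroup $H=Z\rtimes P$, with $Z$ cyclic of odd order and $P$ a $2$-group. If $p\nmid|H|$ then $a\equiv1\bmod|H|$ and we are done. Otherwise $H$ has a normal subgroup generated by a $p$-cycle, and $H\leq\AGL_1(p)\times S_{n-p}$.

Suppose that $p\geq n-1$. Then $H=\Z_p\rtimes\Z_r\leq \AGL_1(p)$. A $(p-1)$-cycle is odd, so $r\mid(p-1)/2$ when $G=A_n$. Lemma \ref{achieve}(b) applies.

Suppose that $p=n-2$. Then $|H|/p$ divides both $|G|/p$ and $2(p-1)$, so $a\equiv1$ or $2p-1$ mod $|H|$. Lemma \ref{achieve}(c) applies.

Suppose that $p=n-3$, so that $G=A_n$ and $p\equiv3\bmod4$. The even permutations in $\AGL_1(p)\times S_3$ form a group of order $3p(p-1)$, so $|P|\leq2$. The involutions of $\AGL_1(p)$ and of $S_3$ are all odd. Hence an even involution is non-trivial in both factors, and inverts $\Z_p\times A_3$. Since $Z\leq\Z_p\times A_3$, the group $H$ is cyclic or dihedral. Lemma \ref{achieve}(a) applies.
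\end{proof}

\begin{proof}[Proof of Theorems \ref{Sn} and \ref{An}]
The values for $A_5=\PSL_2(5)$ and $A_6=\PSL_2(9)$ are given by Theorem \ref{PSL}. For the other groups we show that $\kappa(G)$ is the stated value, and that there is no smaller non-trivial determinant. By \eqref{upper} this is enough.

\vspace{1ex}
\noindent
{\bf Step 1: The value of $\kappa(G)$.}

Let $G=S_n$ with $n\geq7$. For $p$ in $E(G)$, Wilson's theorem gives $n!/p\equiv-(n-p)!\bmod p$. So, up to sign, the solutions of \eqref{classes} are the $1+kL(G)$ with
\begin{align*}
& k \text{ arbitrary}, && \text{if } E(G)=\emptyset,\\
& k\equiv0\text{ or }2/(n-p)!\bmod p, && \text{if } E(G)=\{p\},\\
& k\equiv0,\;n,\;2n-4\text{ or }3n-4\bmod n(n-2), && \text{if } E(G)=\{n-2,n\}.
\end{align*}
The least absolute value above $1$ comes from $k=-1$, $k=2/(n-p)!$ and $k=n$ respectively. This gives the formula in Theorem \ref{Sn}. Note that $n!/(n-2)<\kappa(S_n)<n!$.

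For $A_n$ with $n\geq8$ we use Theorem \ref{kernel}. An $a$ in $\K(A_7)$ is $\pm1$ modulo each of $12$, $9$ and $5$, by Lemma \ref{cong}(a). So $\kappa(A_7)\geq71$, and $71$ satisfies \eqref{classes}.

An $a$ in $\K(S_5)$ is $\pm1$ mod $5$ and coprime to $6$, so $\kappa(S_5)\geq11$. The normalisers of the subgroups of prime order in $S_5$ are dihedral or $\AGL_1(5)$. So $11$ is in $\K(S_5)$, by Lemma \ref{achieve} and the induction theorem.

An $a$ in $\K(S_6)$ is $\pm1$ modulo each of $16$, $9$ and $5$, by \eqref{taylor} and Lemma \ref{cong}(a). So $\kappa(S_6)\geq161$. Now $161$ has order $2$ mod $720$, and is $1$ mod $80$. Thus we need only check the $2$-hyperelementary subgroups $\Z_3\rtimes P$. Every subgroup of order $3$ in $S_6$ has normaliser isomorphic to $S_3\times S_3$, and lies in one of the two factors. Hence $\Z_3\rtimes P$ lies in the dihedral group $S_3\times\Z_2$, and $161$ is in $\K(S_6)$.

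\vspace{1ex}
\noindent
{\bf Step 2: If $n\geq7$ and $|\D_{A_n}(X)|<\kappa(S_n)$, then $X$ is a Swan matrix.}

Let $\psi$ be the character of degree $n-1$ that counts fixed points minus one, and let $d$ be the least degree of an irreducible character of $A_n$ other than $1$ and $\psi$. For $n=7,\ldots,13$ we have $d=10,14,21,35,44,54,65$, see \cite{Atlas}. For $n\geq14$ every irreducible character of $S_n$ other than $1$, $\psi$ and their twists by $\sgn$ has degree at least $n(n-3)/2$, by Rasala \cite{Rasala}, and so $d\geq n(n-3)/4$. Now $2^{10}>1009$, $2^{14}>11521$, and $2^d>n!$ for $n\geq9$. Thus $2^d>\kappa(S_n)$ in all cases. By \eqref{degree}, $\Delta_X(\chi)$ is a unit for every irreducible $\chi\neq1,\psi$.

Suppose that a prime $p$ divides the integer $\Delta_X(\psi)$, and reduce modulo a prime $\mathfrak p$ above $p$ in a splitting field. Then $X$ is singular on some irreducible modular constituent $\varphi$ of $\psi$. Every irreducible $\chi$ with decomposition number $d_{\chi\varphi}>0$ has $\Delta_X(\chi)\in\mathfrak p$, and so is $1$ or $\psi$. The projective character $\sum_\chi d_{\chi\varphi}\chi$ therefore equals $\alpha+\beta\psi$, with $\alpha\geq0$ and $\beta\geq1$. It vanishes on elements of order $p$, so no such element of $A_n$ can fix two points. Hence $p\geq n-1$. But then \eqref{degree} gives $|\D_{A_n}(X)|\geq(n-1)^{n-1}>n!$, a contradiction.

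Since $\kappa(A_n)\leq\kappa(S_n)$, Lemma \ref{dictionary} now gives $\lambda(A_n)=\kappa(A_n)$. This is less than $|A_n|-1$ exactly when \eqref{classes} has a solution other than $\pm1$ mod $|A_n|$, which proves Theorem \ref{An}.

\vspace{1ex}
\noindent
{\bf Step 3: The symmetric groups.}

Suppose that $m=|\D_{S_n}(X)|$ satisfies $2\leq m<\kappa(S_n)$. Then $X|_{A_n}$ is a Swan matrix. For $n\geq7$ this is Step 2. If it failed for $n=5$ or $6$, then \eqref{degree} would give a prime $p$ with $p^3\mid m$ or $p^5\mid m$ respectively, and necessarily $p=2$. Lemma \ref{div}, for $\Z_2^2\leq S_5$ and $\Z_2^3\leq S_6$, would then give $m\geq16$ or $m\geq256$, which is too large.

Every non-linear irreducible character $\chi$ of $S_n$ occurs in the induction of a non-trivial irreducible character of $A_n$, so $\Delta_X(\chi)=\pm1$. Hence $m=|ab|$, where $a=\Delta_X(1)$ and $b=\Delta_X(\sgn)$. The automorphism $g\mapsto\sgn(g)g$ of $\Z[S_n]$ interchanges $a$ and $b$. If either were $\pm1$ then $m$ would be in $\K(S_n)$. So $|a|,|b|\geq2$, and $m$ is composite.

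Let $n\geq8$. Restrict $X$ to $S_{n-2}\times S_2$ and pass to the quotient $S_{n-2}$. For an irreducible character $\theta$ of $S_{n-2}$, the character of $S_n$ induced from $\theta\times1$ never contains $\sgn$. It contains $1$ once if $\theta=1$, and otherwise not at all. So we obtain a Swan matrix, and $a$ is in $\K(S_{n-2})$. By symmetry so is $b$, and $m\geq\kappa(S_{n-2})^2$. This is a contradiction, because $161^2>11521$, and $\left((n-2)!/(n-4)\right)^2>n!$ for $n\geq9$.

For $n=5$ there is no composite $m<11$ coprime to $60$. For $n=6$ and $7$, Lemma \ref{cong}(a) applies to $X|_{A_n}$ and every abelian subgroup of $A_n$, since all values of $\Delta_X$ are rational. Thus $m$ is $\pm1$ mod $5$ and mod $9$. Also $m\equiv\pm1\bmod8$, by restriction to $\Z_2^3\leq S_6$, whose odd determinants are $1$ mod $8$ \cite{PS}. (Over a commutative group ring a matrix can be replaced by its determinant.) For $n=6$ this leaves $m=71$ or $89$. For $n=7$ we also have $m\equiv\pm1$ mod $12$ and mod $7$, which leaves $m=71$. These numbers are prime, a contradiction.
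\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
For $n\geq7$ we have shown that $\lambda(A_n)=\kappa(A_n)\geq n!/(2n^2)-1$. So let $G$ be of Lie type in characteristic $\ell$, and put $m=\lambda(G)$. By the bounds of Landazuri and Seitz \cite{LS}, with finitely many exceptions $G$, every non-trivial irreducible character has $2^{\chi(1)}>|G|$. By \eqref{trivial} and \eqref{degree} the minimum is then attained by a Swan matrix, and $m=\kappa(G)$ by \eqref{upper}. Step 2 in the proof of Theorem \ref{main} shows that $|G|_\ell$ divides $(m^2-1)(m^2+1)$, again with finitely many exceptions. The two factors have greatest common divisor $2$, and $m^2+1\equiv 2 \bmod 4$, so $|G|_\ell\leq2m^2$. Hence $|G|<|G|_\ell^3\leq8m^6$.
\end{proof}

\end{document}
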